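\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{thm}

\newcommand{\cC}{\mathcal C}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}
\newcommand{\sS}{\mathscr S}
\newcommand{\what}{\widehat}
\newcommand{\wtilde}{\widetilde}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
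\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Alb}{Alb}

\title{Multivalued differentials on special $\cC$-pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Kebekus and Rousseau that the augmented irregularity
of a special $\cC$-pair is at most its dimension. The bound holds for every pair
without Bogomolov sheaves that is bimeromorphic to a compact Kähler manifold and
log canonical in codimension two. Neither assumption can be removed. The proof
rests on a descent theorem for forms of any degree, which shows that no cover of
a special pair carries a Bogomolov sheaf. We also determine the special
manifolds that attain the bound, and show that pairs exceeding it contain no
dense entire curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

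Campana's special varieties are those that admit no fibration onto an orbifold
of general type, \cite{Cam04,Cam11}. They are expected to behave like rational
and elliptic curves in topology, arithmetic and function theory. In particular,
they should carry few differential forms of degree one. This paper confirms that
expectation for forms that live on arbitrary ramified covers.

\subsubsection*{One-forms on special manifolds}

A special compact Kähler manifold $X$ has surjective Albanese map, and its
finite étale covers are again special, \cite[Sect.~5.2]{Cam04}. No such cover
can therefore have more than $\dim X$ independent holomorphic one-forms.

\subsubsection*{One-forms on special pairs}

For a compact $\cC$-pair $(X,D)$, every cover $\gamma:\what X\to X$ carries
sheaves $\Omega^{[p]}_{(X,D,\gamma)}$ of adapted reflexive differentials. The
\emph{augmented irregularity} is
\[
 q^+(X,D):=\sup_\gamma\, h^0\bigl(\what X,\Omega^{[1]}_{(X,D,\gamma)}\bigr).
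\]
By a \emph{Bogomolov sheaf} on $(X,D)$ we mean a coherent rank-one subsheaf
$\sL\subseteq\Omega^{[p]}_{(X,D,\Id)}$, with $p\ge1$, whose $\cC$-Kodaira-Iitaka
dimension satisfies $\kappa_\cC(\sL)\ge p$. The pair is \emph{special} if it is
compact Kähler, log canonical and has no Bogomolov sheaf. Since
$\kappa_\cC(\sL)\le p$ on log canonical Kähler pairs, this agrees with the usual
definition, \cite[Thm.~6.14 and Def.~6.16]{KRa}.

\begin{conj}[{Kebekus and Rousseau, \cite[Conj.~6.17]{KRa}}]\label{conj:main}
Every special $\cC$-pair satisfies $q^+(X,D)\le\dim X$.
\end{conj}

\subsection{Main results}

We prove the conjecture under hypotheses that are weaker than specialness.

\begin{thm}[Bound for the augmented irregularity]\label{thm:main}
Let $(X,D)$ be a compact $\cC$-pair with the following two properties.
\begin{enumerate}
\item[(a)] The variety $X$ is bimeromorphic to a compact Kähler manifold.
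\item[(b)] The pair is log canonical outside an analytic set of codimension at
least three.
\end{enumerate}
If $(X,D)$ has no Bogomolov sheaf, then the evaluation map
\[
 H^0\bigl(\what X,\Omega^{[1]}_{(X,D,\gamma)}\bigr)\otimes\sO_{\what X}
 \to\Omega^{[1]}_{(X,D,\gamma)}
\]
is injective for every cover $\gamma:\what X\to X$. In particular,
$q^+(X,D)\le\dim X$, and Conjecture~\ref{conj:main} holds.
\end{thm}

\begin{rem}[Earlier results]
Kebekus and Rousseau proved the bound for the smaller invariant $q^+_{\Alb}$,
which counts only forms that come from semitori, \cite[Thm.~8.1]{KRb}. The
closest result is due to Kebekus, Rousseau and Touzet. They proved
Conjecture~\ref{conj:main} for locally uniformizable pairs and for projective
dlt pairs, \cite[Thm.~1.3]{KRT}.
\end{rem}

\begin{rem}[Sharpness of the hypotheses]
Section~\ref{sec:ex} constructs a normal projective threefold that is singular
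only along a curve, and a compact complex manifold of dimension seven. Both have
no Bogomolov sheaf and satisfy $q^+(X,0)=\infty$. Thus ``three'' cannot be
replaced by ``two'' in (b), and (a) cannot be dropped.
\end{rem}

The argument behind Theorem~\ref{thm:main} applies to forms of every degree.

\begin{thm}[Bogomolov sheaves on covers]\label{thm:covers}
Let $(X,D)$ be a special $\cC$-pair, let $\gamma:\what X\to X$ be any cover and
let $p\ge1$. Then every coherent rank-one subsheaf
$\sL\subseteq\Omega^{[p]}_{(X,D,\gamma)}$ satisfies $\kappa_\cC(\sL)<p$.
\end{thm}

\begin{cor}[Specialness and crepant covers]\label{cor:crepant}
Let $(\what X,\what D)$ and $(X,D)$ be log canonical, compact Kähler
$\cC$-pairs, and let $\gamma:\what X\to X$ be a cover with
$K_{\what X}+\what D=\gamma^*(K_X+D)$. Then one of the pairs is special if and
only if the other is.
\end{cor}

\begin{rem}[Earlier results on covers]
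Theorem~\ref{thm:covers} is shown in \cite{KRT} for Galois-invariant sheaves
(Cor.~5.4 there), and for $p=1$ on projective dlt pairs (Cor.~1.7 there). For
$p\ge2$ we are not aware of a reference even when $X$ is a projective manifold
and $D=0$. Corollary~\ref{cor:crepant} extends Campana's theorem on étale covers
of smooth pairs, \cite[Prop.~10.11]{Cam11}, to quasi-étale covers of log
canonical pairs.
\end{rem}

For manifolds we can say when the bound is attained.

\begin{thm}[The case of equality]\label{thm:equal}
A special compact Kähler manifold $X$ satisfies $q^+(X,0)=\dim X$ if and only if
a finite étale cover of $X$ is bimeromorphic to a compact complex torus.
\end{thm}

This does not extend to pairs. Example~\ref{ex:pair} gives special snc pairs
with $q^+(X,D)=\dim X=2$ and $\kappa(X)=1$. We do not classify the pairs that
attain the bound.

Campana conjectures that a pair is special exactly if it has a Zariski dense
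entire $\cC$-curve. In view of Theorem~\ref{thm:main}, this predicts the
following statement. Kebekus and Rousseau proved it with $q^+_{\Alb}$ in place
of $q^+$, for Kähler pairs with arbitrary singularities, \cite[Thm.~1.7]{KRc}.

\begin{thm}[Bloch-Ochiai theorem for the augmented irregularity]\label{thm:BO}
Let $(X,D)$ be a compact $\cC$-pair with properties \textup{(a)} and
\textup{(b)}. If $q^+(X,D)>\dim X$, then no entire $\cC$-curve
$(\bC,0)\to(X,D)$ has Zariski dense image.
\end{thm}

\subsection{Outline of the proof}

The proof in \cite{KRT} first extends adapted one-forms to a resolution of the
cover, using work of Núñez \cite{Nun24}. This step is the source of the
assumptions on the singularities. It then finds a strict wedge subspace in the
sense of Ran and Catanese, \cite{Ran81,Cat91}, and adds up its Galois conjugates.

We allow logarithmic poles along all exceptional divisors.
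Section~\ref{sec:poles} shows that no worse poles occur. The method is that of
Greb, Kebekus, Kovács and Peternell \cite{GKKP} and of Graf \cite{Gra15,Gra21},
applied to multivalued forms. For surfaces, compare \cite[Sect.~4]{Lan03}.

The summation of conjugates is specific to one-forms. Section~\ref{sec:descent}
replaces it by a norm construction. The conjugates of a Bogomolov sheaf on a
cover define a map $X\dasharrow Z$. Their product is a big subsheaf in a tensor
power of the cotangent bundle of the orbifold base of this map. By a theorem of
Campana and Păun \cite{CP19}, the base is then of general type.
Section~\ref{sec:bound} combines this with strict wedge subspaces, which we use
as in \cite{KRT}.

Theorem~\ref{thm:equal} follows from Kawamata's structure theorem \cite{Kaw81}
and a local analysis of inertia groups. Theorem~\ref{thm:BO} follows from the
lemma on logarithmic derivatives and an argument from differential algebra that
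goes back to Ax \cite{Ax71}.

\section{Notation and known results}

\subsection{Conventions}

We work with analytic varieties and use the language of \cite{KRa}. A
\emph{$\cC$-pair} consists of a normal variety $X$ and a divisor
$D=\sum_P(1-1/m_P)\cdot P$. Here $P$ runs through the prime divisors and
$m_P\in\bN^+\cup\{\infty\}$, with $1/\infty=0$. A \emph{cover} is a finite
surjective morphism of normal varieties. A \emph{modification} is a proper
bimeromorphic morphism from a normal variety.

Meromorphic functions on a compact variety are algebraically dependent if and
only if their differentials are generically dependent. This follows from the
theorems of Remmert and Chow, and will be used without mention.

\subsection{Multivalued tensors}

A \emph{multivalued tensor} on $X$ is a meromorphic section of a tensor power of
$\Omega^1$ on some cover of $X$. Forms and symmetric products of forms are
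regarded as tensors. We identify a tensor with its pull-backs to higher covers,
so that finitely many of them always live on a common Galois cover. Covers of
$X$ correspond to covers of any modification, by normalised fibre product and
Stein factorisation. Multivalued tensors can therefore be viewed on any
bimeromorphic model. Near a general point, such a tensor is a finite collection
of ordinary tensors on $X$, its \emph{branches}.

\begin{defn}[Order along a divisor]
Let $\sigma$ be a multivalued tensor, $P\subset X$ a prime divisor and
$m\in\bN^+\cup\{\infty\}$. Near a general point of $P$, choose coordinates with
$P=\{x_1=0\}$ and expand the branches of $\sigma$ in the frame
\begin{equation}\label{eq:frame}
 x_1^{1/m}\cdot\frac{dx_1}{x_1},\quad dx_2,\quad\dots,\quad dx_n.
\end{equation}
The coefficients are Laurent series in a root of $x_1$. Write
$\ord_{P,m}\sigma\in\bQ\cup\{\infty\}$ for the least exponent of $x_1$ that
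occurs in any branch.
\end{defn}

The order does not depend on the coordinates, and
$\ord_{P,m}\le\ord_{P,\infty}$. Given a $\cC$-pair $(X,D)$, we call $\sigma$
\emph{adapted along $P$} if $\ord_{P,m_P}\sigma\ge0$, and \emph{adapted} if this
holds for all $P$. Sums and products of adapted tensors are adapted.

The sections of $\Sym^{[N]}_\cC\Omega^{[p]}_{(X,D,\gamma)}$ are exactly the
adapted tensors of that type on $\what X$. For adapted covers this is the local
description of these reflexive sheaves in \cite[Sects.~3 and 4]{KRa}. The general
case follows by taking invariants, \cite[Lem.~4.20]{KRa}. For $\sL$ of rank one,
$\Sym^{[N]}_\cC\sL$ consists of the adapted tensors that lie generically in
$\sL^{\otimes N}$, and $\kappa_\cC(\sL)$ is the largest dimension of the images
of the associated meromorphic maps.

If $X$ is smooth and $D$ is reduced and snc, then a tensor on $\what X$ is
adapted if and only if its coefficients in local frames of $\Omega^1_X(\log D)$
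are holomorphic on $\what X$. This holds because $\what X$ is normal.

\begin{lem}[Orders and pull-back]\label{lem:pull}
Let $f:X\dasharrow Z$ be a dominant meromorphic map of normal varieties. Let
$P\subset X$ be a prime divisor that dominates a prime divisor $\Gamma\subset Z$,
and set $e:=\mult_Pf^*\Gamma$. Let $\tau$ be a multivalued tensor on $Z$, and
write $f^*\tau$ for the collection of pull-backs of all its branches. If
$m'\le e\cdot m$, then
\[
 \ord_{\Gamma,m'}\tau\ge0\quad\Longrightarrow\quad\ord_{P,m}f^*\tau\ge0.
\]
If $m'=e\cdot m$, the converse also holds.
\end{lem}
\begin{proof}
Near a general point of $P$, there are coordinates with
$f(x)=(x_1^e,x_2,\dots,x_k)$. The frame for $(\Gamma,m')$ pulls back to the first
$k$ members of \eqref{eq:frame}, the first one multiplied by
$e\cdot x_1^{e/m'-1/m}$.
\end{proof}

\subsection{Logarithmic forms}

\begin{defn}[Logarithmic multivalued forms]
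A multivalued form $\sigma$ on $X$ is \emph{logarithmic} if
$\ord_{P,\infty}\sigma\ge0$ for every prime divisor $P$ on every modification of
$X$.
\end{defn}

\begin{lem}[Basic properties]\label{lem:log}
Let $\sigma$ be a $p$-form on a cover $\what X$ of $X$.
\begin{enumerate}
\item If $\sigma$ is adapted to $(Y,\Delta)$ for some resolution $Y\to X$ and
some reduced snc divisor $\Delta$, then $\sigma$ is logarithmic.
\item Assume that $\sigma$ is logarithmic and that $X$ is compact and
bimeromorphic to a Kähler manifold. Then
$\sigma\in H^0(\wtilde X,\Omega^p_{\wtilde X}(\log\wtilde D))$ for a Kähler
resolution $\wtilde X\to\what X$ and an snc divisor $\wtilde D$. In particular,
$\sigma$ is closed.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), the coefficients of $\sigma$ in a frame of $\Omega^p_Y(\log\Delta)$ are
locally bounded. The frame has at most logarithmic poles on every modification
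of $Y$.

For (2), take a log resolution $Y$ of $X$ and of the finitely many polar divisors
of $\sigma$. Let $\Delta$ consist of these divisors and the exceptional ones.
Then $\sigma$ is adapted to $(Y,\Delta)$. Since Fujiki's class is stable under
covers, there is a Kähler resolution $\wtilde X$ of $\what X$ that maps to $Y$
and on which $\Delta$ has snc preimage. Logarithmic forms on compact Kähler
manifolds are closed, \cite{Del71,Nog95}.
\end{proof}

\subsection{Positivity of orbifold cotangent bundles}

\begin{fact}[{Campana and Păun, \cite[Thm.~1.3]{CP19}}]\label{fact:CP}
Let $Z$ be a projective manifold and $\Delta$ a $\bQ$-divisor with snc support
and coefficients in $[0,1]$. Assume that $K_Z+\Delta$ is pseudo-effective. Let
$\pi$ be a Kawamata cover adapted to $\Delta$. If $Q$ is a quotient of a tensor
power of the orbifold cotangent bundle $\pi^*\Omega^1(Z,\Delta)$, then
$c_1(Q)\cdot\pi^*\alpha\ge0$ for every movable class $\alpha$ on $Z$.
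\end{fact}

We need the following consequence, which is also due to Campana and Păun,
\cite[Sect.~7]{CP19}. We recall the derivation.

\begin{cor}[Big sheaves of tensors]\label{cor:CP}
Let $(Z,\Delta)$ be a projective snc $\cC$-pair and $L$ a big divisor on $Z$. Let
$\nu\ne0$ be a rational section of $(\Omega^1_Z)^{\otimes j}$, $j\ge1$, with
$\ord_{\Gamma,m_\Gamma}\nu\ge\mult_\Gamma L$ for all prime divisors $\Gamma$.
Then $K_Z+\Delta$ is big.
\end{cor}
\begin{proof}
Choose an ample $\bQ$-divisor $H$ with $L-H$ effective, and set
$c:=j\cdot(\dim Z)^{j-1}$. For rational $t\ge0$, choose an snc boundary
$\Delta_t\ge\Delta$ with $\Delta_t\sim_\bQ\Delta+tH$. On a cover $\pi$ adapted to
$\Delta_t$, the tensor $\nu$ embeds $\pi^*\sO_Z(L)$ into
$(\pi^*\Omega^1(Z,\Delta_t))^{\otimes j}$. If $K_Z+\Delta+tH$ is pseudo-effective,
apply Fact~\ref{fact:CP} to the quotient. By \cite{BDPP}, the divisor
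$c(K_Z+\Delta+tH)-L$ is pseudo-effective, and hence so is $K_Z+\Delta+(t-1/c)H$.
Starting from a large $t\in\frac1c\bN$, we find that $K_Z+\Delta-\frac1cH$ is
pseudo-effective.
\end{proof}

\subsection{Dlt modifications}

The following is the standard construction of dlt modifications. For analytic
varieties, it is carried out by Fujino in the proof of \cite[Thm.~1.21]{Fuj22}.

\begin{fact}[Minimal model program for a log resolution]\label{fact:MMP}
Let $(X,D)$ be log canonical. Every point has a neighbourhood over which there
exist projective modifications $\pi_i:Y_i\to X$, $0\le i\le\ell$, with the
following properties. Write $\Delta_i$ for the strict transform of $D$ plus the
reduced exceptional divisor of $\pi_i$.
\begin{enumerate}
\item The map $\pi_0$ is a log resolution, and
$K_{Y_\ell}+\Delta_\ell=\pi_\ell^*(K_X+D)$.
\item Each $(Y_i,\Delta_i)$ is dlt, and the $\pi_i$-exceptional prime divisors
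are $\bQ$-Cartier.
\item Each map $Y_i\dasharrow Y_{i+1}$ is a flip, or a divisorial contraction for
which $-(K_{Y_i}+\Delta_i)$ is relatively ample.
\end{enumerate}
\end{fact}

\section{Poles of adapted forms along exceptional divisors}\label{sec:poles}

This section provides the one consequence of log canonicity that we use.

\begin{prop}[Adapted forms are logarithmic]\label{prop:poles}
Let $(X,D)$ be a $\cC$-pair that is log canonical outside an analytic set of
codimension at least $p+2$. Then every adapted multivalued $p$-form is
logarithmic.
\end{prop}

The proposition is shown in Section~\ref{sec:polesproof}, by induction on
$n=\dim X$. The inductive step is the following lemma.

\begin{lem}[Geometry of a polar divisor]\label{lem:key}
Assume that Proposition~\ref{prop:poles} holds for log canonical pairs of
dimension less than $n$. Let $(Y,\Delta)$ be a dlt $\cC$-pair of dimension $n$.
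Let $\varphi:Y\to Y'$ be a projective modification of a normal variety, whose
exceptional prime divisors are $\bQ$-Cartier and contained in
$\lfloor\Delta\rfloor$. Let $\sigma$ be a multivalued $p$-form that is adapted
along all non-exceptional divisors, but is not adapted.

Then there is an exceptional divisor $P$ with $\ord_{P,\infty}\sigma<0$, and a
component $F$ of a fibre of $\varphi|_P$, such that $0<\dim F\le p$ and
$(K_Y+\Delta)|_F$ is big.
\end{lem}

\subsection{Proof of Lemma~\ref{lem:key}}

\subsubsection*{Step 1: Choice of the divisor}

Consider the effective, non-zero $\bQ$-Cartier divisor
\[
 R:=\sum_{E\text{ exceptional}}\max\{0,-\ord_{E,\infty}\sigma\}\cdot E.
\]
Shrink $Y'$ to a small Stein neighbourhood of a point of $\varphi(\supp R)$. If
$H$ is a $\varphi$-ample line bundle, then $\varphi_*H^{-1}$ is coherent and
non-zero. Hence $H^{-1}$ has a non-zero section that vanishes along $\supp R$.
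Let $M$ be its divisor, and let $c>0$ be maximal with $M-cR\ge0$. Some component
$P$ of $R$ does not appear in $M-cR$.

Set $W:=\varphi(P)$ and let $F$ be a component of a general fibre of $P\to W$.
Here and below, ``general'' excludes a set of measure zero in $W$. The variety
$F$ is projective, $d:=\dim F$ is positive, and
\[
 -cR|_F=-M|_F+(M-cR)|_F
\]
is ample plus effective. Thus $-R|_F$ is big.

\subsubsection*{Step 2: Charts}

Call a Galois cover $u:Y^\sharp\to U$ of an open set $U\subseteq Y$ a
\emph{chart} if the following holds. The space $Y^\sharp$ is smooth, the reduced
divisor $\Delta^\sharp:=u^{-1}\lfloor\Delta\rfloor$ is snc, $u$ is generically
étale along $\Delta^\sharp$, and $K_{Y^\sharp}+\Delta^\sharp=u^*(K_Y+\Delta)$.

Charts exist around all points of $P$ outside a subset of codimension two in
$P$. Indeed, away from such a subset, the dlt pair $(Y,\Delta)$ is locally either
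snc with reduced boundary, or plt. In the first case take the identity. In the
second case take the index-one cover, \cite[Sect.~2.3]{Kol13}. Since $\Delta$ has
standard coefficients, this is a plt pair $(Y^\sharp,\Delta^\sharp)$ with reduced
boundary and with $K_{Y^\sharp}+\Delta^\sharp$ Cartier. The pair is therefore
canonical. By \cite[Thm.~4.5]{KM98}, applied to general surface sections,
$Y^\sharp$ and $\Delta^\sharp$ are smooth along $\Delta^\sharp$ outside a set of
codimension three in $Y^\sharp$.

By adjunction, $P$ is normal and $(K_Y+\Delta)|_P=K_P+\Delta_P$ for a log
canonical pair $(P,\Delta_P)$, \cite[Chap.~4]{Kol13}. Restriction to the general
fibre gives a log canonical pair $(F,\Delta_F)$ with
$(K_Y+\Delta)|_F=K_F+\Delta_F$.

In a chart, write $P^\sharp$ and $F^\sharp$ for the preimages of $P$ and $F$. Let
$\Delta_P^\sharp$ and $\Delta^\sharp_F$ be the restrictions of
$\Delta^\sharp-P^\sharp$ to these. We fix countably many charts. Since $F$ is
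general, they cover $F$ outside codimension two. By Sard's theorem, $P^\sharp$
and the strata of $\Delta_P^\sharp$ map submersively to $W$ along $F^\sharp$. So
$(F^\sharp,\Delta_F^\sharp)$ is snc, and
\begin{equation}\label{eq:crepF}
 K_{F^\sharp}+\Delta^\sharp_F=u^*(K_F+\Delta_F).
\end{equation}
By the Hurwitz formula, every coefficient of $\Delta_F$ equals $1$ or $1-1/e$,
where $e$ is a ramification index. Thus $(F,\Delta_F)$ is a $\cC$-pair.

\subsubsection*{Step 3: Restriction to the fibre}

Fix coordinates on $W$ near the point $\varphi(F)$. In every chart we have exact
sequences of vector bundles,
\begin{gather*}
 0\to\Omega^1_{P^\sharp}(\log\Delta_P^\sharp)\to
 \Omega^1_{Y^\sharp}(\log\Delta^\sharp)|_{P^\sharp}
 \xrightarrow{\ \mathrm{res}\ }\sO_{P^\sharp}\to0,\\
 0\to\sO_{F^\sharp}^{\oplus\dim W}\to
 \Omega^1_{P^\sharp}(\log\Delta_P^\sharp)|_{F^\sharp}\to
 \Omega^1_{F^\sharp}(\log\Delta_F^\sharp)\to0.
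\end{gather*}
They induce a filtration of
$\Omega^p_{Y^\sharp}(\log\Delta^\sharp)|_{F^\sharp}$ by subbundles, with graded
pieces of the form $\Omega^r_{F^\sharp}(\log\Delta^\sharp_F)$, $0\le r\le p$. Let
$F^\circ\subseteq F$ be the dense open set near which $Y$ and $P$ are smooth and
$\Delta=P$. Over $F^\circ$ all charts are étale. There, the filtrations and their
graded pieces are pulled back from those of $\Omega^p_Y(\log P)|_{F^\circ}$.

Choose $N>0$ such that $NR$ is Cartier and $\sO_Y(-NR)|_F$ has sections
$s_0,\dots,s_d$ whose ratios $s_i/s_0$ are algebraically independent. If $g$ is a
local equation for $NR$, then $g^{1/N}\sigma$ is adapted and has order zero along
$P$. By Lemma~\ref{lem:pull}, its coefficients in a frame of
$\Omega^p_{Y^\sharp}(\log\Delta^\sharp)$ are holomorphic functions on a cover of
the chart.

On the cover where $\sigma$ is defined, choose a prime divisor over $P$ along
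which the order of $\sigma$ is attained. In it, choose a component of the
preimage of $F$, with normalisation $\what F$. Since $F$ is general,
$g^{1/N}\sigma$ has non-zero restriction to $\what F$. Take the smallest step of
the filtration that contains this restriction, and let $\tau_g\ne0$ be its image
in the graded piece. This is an $r$-form for some $r\le p$, defined up to $N$-th
roots of unity. In every chart, it has locally bounded coefficients in a frame of
$\Omega^r_{F^\sharp}(\log\Delta_F^\sharp)$.

Write $s_i=s_{i,g}\cdot g$ locally. Multiplying $g$ by a unit $v$ multiplies
$\tau_g^N$ by $v$ and $s_{i,g}$ by $v^{-1}$. The tensors $s_{i,g}\cdot\tau_g^N$
therefore glue. By the bounds in the charts, they are rational tensors on
$\what F$. Their $N$-th roots are multivalued $r$-forms
\[
 \tau_i=(s_i/s_0)^{1/N}\cdot\tau_0\ne0,\qquad 0\le i\le d.
\]
By \eqref{eq:crepF} and Lemma~\ref{lem:pull}, they are adapted to $(F,\Delta_F)$.

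\subsubsection*{Step 4: End of proof}

By the inductive assumption, the $\tau_i$ are logarithmic, and hence closed by
Lemma~\ref{lem:log}. It follows that $d(s_i/s_0)\wedge\tau_0=0$ for all $i$. The
differentials of the $s_i/s_0$ span the cotangent space of $F$ at a general
point. So $\tau_0$ has top degree, and $d=r\le p$. The $\tau_i$ are then sections
of the pull-back of $K_F+\Delta_F$ to a cover, with algebraically independent
ratios. Hence $K_F+\Delta_F$ is big. \qed

\subsection{Proof of Proposition~\ref{prop:poles}}\label{sec:polesproof}

The assertion is local on $X$, and trivial if $n=1$. Let $\sigma$ be an adapted
$p$-form.

Assume first that $(X,D)$ is log canonical, and use Fact~\ref{fact:MMP}. The
divisor $K_{Y_\ell}+\Delta_\ell$ is numerically trivial on the fibres of
$\pi_\ell$. By Lemma~\ref{lem:key}, $\sigma$ is adapted to
$(Y_\ell,\Delta_\ell)$. If $\sigma$ is adapted to $(Y_{i+1},\Delta_{i+1})$, then
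it is adapted to $(Y_i,\Delta_i)$. For a flip this is clear. For a divisorial
contraction it follows from Lemma~\ref{lem:key}, since $K_{Y_i}+\Delta_i$ is
anti-ample on the fibres. So $\sigma$ is adapted to $(Y_0,\Delta_0)$, hence to
$(Y_0,\lceil\Delta_0\rceil)$, and Lemma~\ref{lem:log} applies.

In general, let $\pi:Y\to X$ be a projective log resolution. Let $\Delta$ be the
strict transform of $D$ plus the reduced exceptional divisor. Suppose that
$\sigma$ is not adapted to $(Y,\Delta)$, and take $P$ and $F$ as in
Lemma~\ref{lem:key}. By the first case, $\pi(P)$ has codimension at least $p+2$.
Then $\dim F\ge(n-1)-(n-p-2)=p+1$, a contradiction. \qed

\section{Descent of Bogomolov sheaves, Proof of Theorem~\ref{thm:covers}}
\label{sec:descent}

\subsection{Bogomolov systems}

It is convenient to replace sheaves on covers by finitely many forms.

\begin{defn}[Bogomolov system]
Let $(X,D)$ be a compact $\cC$-pair and $p\ge1$. A \emph{Bogomolov system}
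consists of a multivalued $p$-form $\sigma\ne0$ and algebraically independent
multivalued functions $h_1,\dots,h_p$, such that
$\sigma,h_1\sigma,\dots,h_p\sigma$ are adapted. The system is \emph{logarithmic}
if these forms are.
\end{defn}

\begin{lem}[Sheaves give systems]\label{lem:system}
If some $\Omega^{[p]}_{(X,D,\gamma)}$, $p\ge1$, contains a rank-one sheaf $\sL$
with $\kappa_\cC(\sL)\ge p$, then $(X,D)$ has a Bogomolov system.
\end{lem}
\begin{proof}
Choose sections $s_0,\dots,s_p$ of some $\Sym^{[N]}_\cC\sL$ with algebraically
independent ratios. On a suitable resolution of $\what X$, the sheaf $\sL$
becomes invertible modulo torsion, and $s_0$ is a meromorphic section of its
$N$-th power. A cyclic cover yields a form $\sigma$ with $\sigma^N=s_0$. Set
$h_i:=(s_i/s_0)^{1/N}$. The forms $\sigma$ and $h_i\sigma$ are adapted because
their $N$-th powers are.
\end{proof}

\begin{prop}[Descent]\label{prop:descent}
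Let $(X,D)$ be a compact $\cC$-pair, where $X$ is bimeromorphic to a Kähler
manifold. If $(X,D)$ has a logarithmic Bogomolov system, then it has a Bogomolov
sheaf.
\end{prop}

The sheaf will in general have larger degree than the system.

\subsection{Proof of Proposition~\ref{prop:descent}}

\subsubsection*{Step 1: Setup}

Let $\sigma,h_1,\dots,h_p$ live on a Galois cover $\what X\to X$ with group $G$.
By Lemma~\ref{lem:log}, the forms $\sigma$ and $h_i\sigma$ are closed. Hence
$dh_i\wedge\sigma=0$ for all $i$, so that
\[
 \sigma=h_0\cdot dh_1\wedge\dots\wedge dh_p
\]
for a meromorphic function $h_0$ on $\what X$. Since $\sigma$ is closed, $h_0$ is
algebraic over $\bC(h_1,\dots,h_p)$. Let $\what K$ be the field generated over
$\bC$ by all $g^*h_i$, for $g\in G$ and $0\le i\le p$. The invariant field
$K:=\what K^G$ is finitely generated, of transcendence degree $k\ge p$, and
consists of meromorphic functions on $X$. A smooth projective model $Z$ of $K$
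comes with a dominant meromorphic map $f:X\dasharrow Z$. We do not need its
fibres to be connected.

By Hironaka's flattening theorem \cite{Hir75}, we can choose $Z$ so that every
prime divisor of $X$ dominates either $Z$ or a prime divisor of $Z$. This
property persists when $Z$ is blown up. Let
$X^\circ\subseteq X_{\mathrm{reg}}\setminus\supp D$ be the Zariski open set where
$f$ is holomorphic and submersive. Its image contains a dense Zariski open set
$Z^\circ$. After blowing up, we may assume that $Z\setminus Z^\circ$ is an snc
divisor.

\subsubsection*{Step 2: The orbifold base}

Following Campana \cite{Cam11}, define for each prime divisor $\Gamma\subset Z$
\[
 m_\Gamma:=\inf\bigl\{m_P\cdot\mult_Pf^*\Gamma\;:\;
 P\subset X\text{ a prime divisor that dominates }\Gamma\bigr\}.
\]
We use divisors on $X$ itself only, and set $\inf\emptyset:=\infty$. If $\Gamma$
meets $Z^\circ$, then $m_\Gamma=1$. So $\Delta:=\sum(1-1/m_\Gamma)\cdot\Gamma$
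makes $(Z,\Delta)$ an snc $\cC$-pair.

View the $h_i$ as multivalued functions on $Z$, defined on the normalisation of
$Z$ in $\what K$. Let $\tau:=h_0\cdot dh_1\wedge\dots\wedge dh_p$ be the
corresponding multivalued form on $Z$. The group $G$ permutes its branches
transitively. Hence the branches of $\tau$ and $h_i\tau$ pull back to branches of
$\sigma$ and $h_i\sigma$.

We claim that $\tau,h_1\tau,\dots,h_p\tau$ are adapted to $(Z,\Delta)$. Let
$\Gamma\subset Z$ be a prime divisor. If a divisor of $X$ dominates $\Gamma$,
apply Lemma~\ref{lem:pull} to one that attains the infimum. Otherwise
$m_\Gamma=\infty$. In that case, some prime divisor $P$ on a modification of $X$
dominates $\Gamma$. The system is logarithmic, so Lemma~\ref{lem:pull} applies to
$P$ with $m=m'=\infty$.

\subsubsection*{Step 3: The base is of general type}

The symmetric product
\[
 \nu:=\prod_{g\in G}g^*\tau
\]
is non-zero and $G$-invariant. It is therefore a rational section of
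$\Sym^{|G|}\Omega^p_Z$. For $1\le i\le p$, let $a_{ij}\in K$ be the elementary
symmetric functions of the family $(g^*h_i)_{g\in G}$. Each $a_{ij}\cdot\nu$ is a
sum of products of conjugates of $\tau$ and $h_i\tau$. By Step~2, $\nu$ and all
$a_{ij}\cdot\nu$ are adapted to $(Z,\Delta)$.

Let $L$ be the smallest effective divisor on $Z$ with
$L+\operatorname{div}a_{ij}\ge0$ for all non-zero $a_{ij}$. We have just seen that
$\ord_{\Gamma,m_\Gamma}\nu\ge\mult_\Gamma L$ for every $\Gamma$. The field
$\what K$ is algebraic over the field generated by the $a_{ij}$, so $L$ is big.
By Corollary~\ref{cor:CP}, $K_Z+\Delta$ is big.

\subsubsection*{Step 4: A Bogomolov sheaf on $X$}

Fix a rational $k$-form $\omega\ne0$ on $Z$. For sufficiently divisible $N$, there
are adapted tensors $u_0\cdot\omega^N,\dots,u_k\cdot\omega^N$ on $(Z,\Delta)$
whose ratios are algebraically independent. Their pull-backs are adapted to
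$(X,D)$. Indeed, along a divisor that dominates $Z$ they are holomorphic. Any
other prime divisor $P\subset X$ dominates some $\Gamma$, and
Lemma~\ref{lem:pull} applies because $m_\Gamma\le m_P\cdot\mult_Pf^*\Gamma$. The
saturated rank-one subsheaf $\sL\subseteq\Omega^{[k]}_{(X,D,\Id)}$ spanned by
$f^*\omega$ thus satisfies $\kappa_\cC(\sL)\ge k$. \qed

\subsection{Proof of Theorem~\ref{thm:covers} and Corollary~\ref{cor:crepant}}

On a log canonical pair, every Bogomolov system is logarithmic by
Proposition~\ref{prop:poles}. By Lemma~\ref{lem:system} and
Proposition~\ref{prop:descent}, a log canonical, compact Kähler pair is therefore
special if and only if it has no Bogomolov system. Theorem~\ref{thm:covers} now
follows from Lemma~\ref{lem:system}.

In Corollary~\ref{cor:crepant}, the Hurwitz formula gives
$m_P=e\cdot m_{\what P}$ whenever $\what P$ lies over $P$ with ramification index
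$e$. By Lemma~\ref{lem:pull}, a Bogomolov system on $(X,D)$ is also one on
$(\what X,\what D)$. Conversely, a Bogomolov sheaf on $(\what X,\what D)$ is a
subsheaf of $\Omega^{[p]}_{(X,D,\gamma)}$ with the same $\kappa_\cC$. Here we use
that $\gamma$ is crepant along every divisor of $\what X$, so that the two pairs
define the same adapted tensors on $\what X$. Theorem~\ref{thm:covers} applies.
\qed

\section{Bounds on the irregularity, Proof of Theorem~\ref{thm:main}}
\label{sec:bound}

\subsection{Strict wedge subspaces}

The following is the logarithmic form of Catanese's generalised Castelnuovo-De
Franchis theorem, \cite{Cat91}. The statement and the idea of its proof are taken
from \cite[Props.~6.5 and 6.6]{KRT}.

\begin{prop}[Relations between one-forms]\label{prop:wedge}
Let $(\wtilde X,\wtilde D)$ be a compact Kähler snc pair with reduced boundary.
Let $V$ be a space of logarithmic one-forms whose evaluation map is not
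injective. Then there are $p\ge1$, forms $\omega_0,\dots,\omega_p\in V$ and
algebraically independent meromorphic functions $h_1,\dots,h_p$ with
\begin{equation}\label{eq:rel}
 \omega_0=\sum_{i=1}^ph_i\cdot\omega_i\qquad\text{and}\qquad
 \omega_1\wedge\dots\wedge\omega_p\ne0.
\end{equation}
Moreover, $\omega_i=\sum_jb_{ij}\cdot dh_j$, where the meromorphic functions
$b_{ij}$ are algebraic over $\bC(h_1,\dots,h_p)$.
\end{prop}
\begin{proof}
Choose a subspace $V'\subseteq V$ of minimal dimension whose evaluation map is not
injective, with basis $\omega_0,\dots,\omega_p$. By minimality, \eqref{eq:rel}
holds for some meromorphic functions $h_i$.

After blowing up, we may assume that $h=[1:h_1:\dots:h_p]$ is a morphism to
$\bP^p$. Its image contains a smooth, connected, dense Zariski open set
$T\subseteq\bC^p$ over which $\wtilde X$ and all strata of $\wtilde D$ are smooth.
Then $\wtilde X\setminus\wtilde D$ is a differentiable fibre bundle over $T$. For
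$t\in T$, the form
\[
 \tau_t:=\omega_0-\sum t_i\cdot\omega_i\in V'
\]
vanishes at the general points of the fibre $\wtilde X_t$. The $\tau_t$ span $V'$,
since otherwise a hyperplane of $V'$ would have non-injective evaluation map.

Each $\tau_t$ is closed. Its classes in
$H^1(\wtilde X_s\setminus\wtilde D,\bC)$, for $s\in T$, thus form a flat section
of a local system. The section vanishes at $s=t$, and hence everywhere. A
logarithmic one-form that is exact off the boundary has no residues. It is then
the differential of a holomorphic function, and vanishes by compactness. So
$\tau_t$ restricts to zero on every $\wtilde X_s$.

It follows that all $\omega_i$ lie generically in the span of $dh_1,\dots,dh_p$.
By \eqref{eq:rel}, this span has rank $p$, so the $h_j$ are algebraically
independent. Write $\omega_i=\sum_j b_{ij}\cdot dh_j$. Wedging the equation
$d\omega_i=0$ with all $dh_l$, $l\ne j$, gives
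$db_{ij}\wedge dh_1\wedge\dots\wedge dh_p=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Set $V:=H^0(\what X,\Omega^{[1]}_{(X,D,\gamma)})$, and suppose that its evaluation
map is not injective. By (b) and Proposition~\ref{prop:poles}, the forms in $V$
are logarithmic. By (a) and Lemma~\ref{lem:log}, we may apply
Proposition~\ref{prop:wedge} on a Kähler resolution of $\what X$.

Set $\sigma:=\omega_1\wedge\dots\wedge\omega_p$. By \eqref{eq:rel}, the form
$h_i\sigma$ is obtained from $\sigma$ by replacing $\omega_i$ with $\omega_0$. So
$\sigma$ and all $h_i\sigma$ are wedge products of adapted, logarithmic one-forms.
They constitute a logarithmic Bogomolov system. Proposition~\ref{prop:descent}
then yields a Bogomolov sheaf on $(X,D)$, contrary to assumption. \qed

\section{Manifolds of maximal irregularity, Proof of Theorem~\ref{thm:equal}}

\begin{fact}[{Kawamata, \cite[Thm.~23]{Kaw81}}]\label{fact:Kaw}
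Let $X'$ be a compact normal variety with a finite morphism to a complex torus
$A$. Then a finite étale cover of $X'$ is a principal bundle under a complex
torus, over a base whose dimension is the Kodaira dimension of a resolution of
$X'$.
\end{fact}

By rigidity, the torus action in Fact~\ref{fact:Kaw} covers translations of $A$.
Its vector fields are thus the lifts of constant vector fields on $A$, and
descend to $X'$. We also use that finite group actions and holomorphic vector
fields lift to functorial resolutions, \cite{Wlo09}.

One implication of Theorem~\ref{thm:equal} is immediate from
Theorem~\ref{thm:main}. For the other, let $X$ be special, with
$q^+(X,0)=n:=\dim X$.

\subsection*{Step 1: Setup}

Choose a Galois cover $\gamma:\what X\to X$, with group $G$, such that
$V:=H^0(\what X,\gamma^*\Omega^1_X)$ has dimension $n$. Dividing by the kernel of
the action, we may assume that $G$ acts faithfully on $V$. By
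Theorem~\ref{thm:main}, the wedge product $\Theta$ of a basis of $V$ is non-zero.
Its power $\Theta^{|G|}$ is invariant, and hence is a pluricanonical form on $X$.
Let $B$ be its divisor, and write $\kappa:=\kappa(X)=\kappa(X,B)\ge0$.

If $\what x$ lies over a point $x\notin\supp B$, then evaluation at $\what x$ is
an isomorphism $V\to\Omega^1_{X,x}$. The stabiliser of $\what x$ therefore acts
trivially on $V$, and is trivial. So $\gamma$ is étale over $X\setminus\supp B$.

\subsection*{Step 2: Vector fields}

The forms in $V$ are holomorphic on every resolution of $\what X$. The Albanese
map of an equivariant Kähler resolution is thus generically finite. Let $X'$ be
its Stein factorisation, and let $\wtilde X\to X'$ be the functorial resolution.
Then $\wtilde X$ is a compact Kähler $G$-manifold that is equivariantly
bimeromorphic to $\what X$.

Every $N$-canonical form on $\wtilde X$ equals $u\cdot\Theta^N$ for a meromorphic
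function $u$ on $\what X$. By Step~1, $u$ has poles only along $\gamma^*B$, of
order $O(N)$. Hence $\kappa(\wtilde X)\le\kappa(\what X,\gamma^*B)=\kappa$. By
Fact~\ref{fact:Kaw}, the space $\mathfrak t:=H^0(\wtilde X,T_{\wtilde X})$
contains $n-\kappa$ generically independent vector fields.

For $\omega\in V$ and $\xi\in\mathfrak t$, the function $\omega(\xi)$ is constant.
If it vanishes for all $\omega$, then $\xi=0$.

\subsection*{Step 3: Inertia groups act trivially on $\mathfrak t$}

Near a general point of a ramification divisor of $\gamma$, there are coordinates
with $\gamma(s,y)=(s^e,y)$. The inertia group is generated by
$g(s,y)=(\zeta s,y)$, for a primitive $e$-th root of unity $\zeta$. Suppose that
$g_*\xi=\zeta^a\xi$ for some $\xi\in\mathfrak t\setminus\{0\}$ and $0<a<e$. Let
$\Phi$ be the flow of $\xi$, so that $g\circ\Phi_w=\Phi_{\zeta^aw}\circ g$.

For general $y_0$, the arc $s\mapsto(s,y_0)$ induces a holomorphic arc $c_0$ in
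$\wtilde X$ with $c_0(\zeta s)=g\cdot c_0(s)$. Set
\[
 c_\lambda(s):=\Phi_{\lambda s^a}\bigl(c_0(s)\bigr),\qquad\lambda\in\bC.
\]
Again $c_\lambda(\zeta s)=g\cdot c_\lambda(s)$. For small $\lambda$, the arc meets
the Zariski open set where $\wtilde X$ and $\what X$ are isomorphic. It therefore
induces a holomorphic arc in $\what X$, whose image in $X$ is a holomorphic
function of $s^e$. Every $\omega\in V$ is a section of $\gamma^*\Omega^1_X$, so
\[
 c_\lambda^*\omega=O\bigl(|s|^{e-1}\bigr)\cdot ds.
\]
On the other hand, $\omega$ is closed and $\omega(\xi)$ is constant. Thus $\omega$
is invariant under the flow, and
\[
 c_\lambda^*\omega=c_0^*\omega+\lambda a\cdot\omega(\xi)\cdot s^{a-1}ds.
\]
Since $a<e$, we obtain $\omega(\xi)=0$ for all $\omega\in V$. This contradicts
Step~2.

\subsection*{Step 4: End of proof}

Let $G_0\subseteq G$ be generated by the inertia groups of all ramification
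divisors. By purity of the branch locus, $X_0:=\what X/G_0$ is étale over $X$. It
is special by Corollary~\ref{cor:crepant}, and $\kappa(X_0)=\kappa$.

By Step~3, the fields in $\mathfrak t$ descend to $\wtilde X/G_0$. They lift to
its functorial resolution $X_1$, which is bimeromorphic to $X_0$. Contraction with
$n-\kappa$ generically independent fields embeds the canonical bundle of $X_1$
into $\Omega^\kappa_{X_1}$. Holomorphic tensors are bimeromorphic invariants of
compact manifolds. If $\kappa>0$, we would therefore obtain a Bogomolov sheaf on
$X_0$. Hence $\kappa=0$.

Now $\mathfrak t$ spans the tangent space at a general point, so the
$G$-invariant pairing $V\times\mathfrak t\to\bC$ is perfect. It follows that $G_0$
acts trivially on $V$. So $G_0$ is trivial and $\gamma$ is étale. Since the
pairing is constant on $\wtilde X$, the tangent bundle of the compact Kähler
manifold $\wtilde X$ is trivial. Hence $\wtilde X$ is a torus. \qed

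\section{Degeneracy of entire curves, Proof of Theorem~\ref{thm:BO}}

Let $\rho:\Sigma\to\bC$ be a cover and let $t$ be the coordinate on $\bC$. We use
the Nevanlinna functions $T$, $m$ and $N$ on $\Sigma$, as in \cite[Sect.~3]{KRc}.
The symbol $\Vert$ means that an inequality holds for all $r$ outside a set of
finite measure.

\begin{fact}[{Lemma on logarithmic derivatives, \cite[Lem.~1.6]{Nog85},
\cite[Thm.~3.11]{KRc}}]\label{fact:LLD}
Let $\psi:\Sigma\to Y$ be a non-constant morphism to a polarised projective
manifold. Let $\omega$ be a logarithmic one-form on $Y$ whose polar divisor does
not contain the image. Write $\psi^*\omega=a\cdot\rho^*dt$. Then
$m(r,a)\le\varepsilon\cdot T(r,\psi)\ \Vert$ for every $\varepsilon>0$.
\end{fact}

Suppose that $q^+(X,D)>\dim X$, and that an entire $\cC$-curve with Zariski dense
image exists.

\subsection*{Step 1: Setup}

As in the proof of Theorem~\ref{thm:main}, some cover $\what X$ carries adapted
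logarithmic forms $\omega_i$ and functions $h_i$, $b_{ij}$ as in
Proposition~\ref{prop:wedge}. Let $Y$ be a projective manifold whose function
field is generated by the $h_i$ and $b_{ij}$. The $\omega_i$ are closed rational
forms on $Y$, and $\omega_1,\dots,\omega_p$ is a basis of the rational one-forms.
By Lemma~\ref{lem:pull}, they have logarithmic poles along an snc divisor, after
blowing up $Y$.

Lift the curve to a morphism $\Sigma\to\what X$ from a cover $\rho:\Sigma\to\bC$.
The induced map $\psi:\Sigma\to Y$ has Zariski dense image. It identifies $\bC(Y)$
with a subfield of the field $\sM$ of meromorphic functions on $\Sigma$. Write
$\psi^*\omega_i=a_i\cdot\rho^*dt$. By definition of a $\cC$-morphism, adapted forms
pull back to adapted forms. For the pair $(\bC,0)$, this says that the $a_i$ are
holomorphic.

\subsection*{Step 2: Small functions}

Let $\sS\subseteq\sM$ be the set of functions $a$ with
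$T(r,a)\le\varepsilon\cdot T(r,\psi)\ \Vert$ for every $\varepsilon>0$. By
Fact~\ref{fact:LLD}, all $a_i$ lie in $\sS$. The elementary inequalities for $T$
show that $\sS$ is a field containing $\bC$. They also give
$T(r,a)\le\sum T(r,c_i)+O(1)$ for a root $a$ of a monic polynomial with
coefficients $c_i$. So $\sS$ is algebraically closed in $\sM$.

The field $\sS$ is stable under $\partial:=d/dt$. Indeed, let $\sS_0\subseteq\sS$
be the subfield of functions that come from $\bC$. It is stable under $\partial$,
since $T(r,\partial a)\le3\,T(r,a)\ \Vert$ for non-constant meromorphic functions
on $\bC$. The coefficients of the characteristic polynomial of any $a\in\sS$ have
height $O(T(r,a)+1)$, and thus lie in $\sS_0$. Hence $\sS$ is algebraic over
$\sS_0$, and stability follows.

\subsection*{Step 3: Differential algebra}

We argue as in \cite{Ax71}. Since $\partial\sS\subseteq\sS$, the formula
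\[
 \Lambda(u\cdot dv):=\partial u\cdot dv+u\cdot d(\partial v)
\]
defines an operator on the module of Kähler differentials $\Omega_{\sM/\sS}$. Let
$\overline\omega_i\in\Omega_{\sM/\sS}$ be the image of $\omega_i$. Since
$\omega_i$ is closed, Cartan's formula gives $\Lambda\overline\omega_i=da_i=0$.

Elements of $\ker\Lambda$ that are independent over $\bC$ are independent over
$\sM$. To see this, apply $\Lambda$ to a shortest relation in which one
coefficient equals $1$. Now choose a basis $(e_l)$ of the complex vector space
spanned by the $\overline\omega_i$, and write
$\overline\omega_i=\sum_lc_{il}\cdot e_l$ with $c_{il}\in\bC$. By \eqref{eq:rel},
we have $c_{0l}=\sum_{i\ge1}c_{il}\cdot h_i$. The $h_i$ are algebraically
independent, so all $c_{il}$ vanish. Thus all $\overline\omega_i$ are zero.

Consequently, $du=0$ in $\Omega_{\sM/\sS}$ for every $u\in\bC(Y)$. Such a function
is algebraic over $\sS$, and hence lies in $\sS$. Applying this to the affine
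coordinates of a projective embedding of $Y$, we obtain
$T(r,\psi)\le\frac12T(r,\psi)+O(1)\ \Vert$. This is absurd, since $T(r,\psi)$
tends to infinity. \qed

\section{Examples}\label{sec:ex}

\subsection{The hypotheses of Theorem~\ref{thm:main}}

Let $Y$ be an elliptic curve, $y\in Y$ a point and $\tau$ a translation of order
two. Both examples come from the following observation.

\begin{lem}[Quotients without Bogomolov sheaves]\label{lem:ex}
Let $f:X'\to Y$ be a surjective morphism from a compact normal variety, with
reduced and irreducible fibres. Let $\iota$ be an involution of $X'$ that covers
$\tau$. Assume that $\Omega^1_{X'}$ restricts to a trivial vector bundle on the
general fibre, and that
\[
 f_*\Omega^{[1]}_{X'}\cong\sO_Y(y)\oplus\sO_Y(\tau y)\oplus\sN,
\]
where $\sN$ has no invertible subsheaf of positive degree. Then $X:=X'/\iota$ has
no Bogomolov sheaf, and $q^+(X,0)=\infty$.
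\end{lem}
\begin{proof}
The map $X'\to X$ is étale. Base change by an isogeny of degree $d$ gives an étale
cover of $X$ with at least $2d$ independent reflexive one-forms. So
$q^+(X,0)=\infty$.

A Bogomolov sheaf on $X$ gives a saturated, $\iota$-invariant sheaf
$\sL\subseteq\Omega^{[p]}_{X'}$ of rank one with $\kappa(\sL)\ge p$. On a general
fibre, both $\sL^{-1}$ and a positive power of $\sL$ have sections. So $\sL$ is
trivial there, and $p=1$. The fibres being reduced and irreducible, $\sL$ is the
pull-back of the invertible sheaf $f_*\sL\subseteq f_*\Omega^{[1]}_{X'}$. This
sheaf has positive degree, and is therefore isomorphic to $\sO_Y(y)$ or to
$\sO_Y(\tau y)$. It is also $\tau$-invariant, which neither of the two is.
\end{proof}

\begin{example}[Singularities in codimension two]
Let $t$ be the canonical section of $\sO_Y(y)$. Let $S\to Y$ be the Weierstrass
fibration $w^2=x^3+t^{12}$ associated with $\sO_Y(2y)$. This is a normal
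projective surface with one singular point, which is not log canonical. Over
$Y\setminus\{y\}$ it is the product with the elliptic curve
$E:=\{w_0^2=x_0^3+1\}$, where $x_0=x/t^4$ and $w_0=w/t^6$.

Let $z$ be a flat coordinate at the origin of $E$, and view $t$ as a coordinate
at $y$. Since $x_0/w_0=t^2\cdot x/w$, there are coordinates $(t,u)$ at a general
point of the cuspidal fibre with $z=t^2u$. A form $a(t)\,dt+b(t)\,dz$ is regular
there if and only if $a$ and $t\cdot b$ are regular. The push-forward of
$\Omega^{[1]}_S$ is therefore $\sO_Y\oplus\sO_Y(y)$.

Set $X':=S\times_Y\tau^*S$, and let $\iota$ exchange the factors. Locally over
$Y$, this variety is the product of $E$ with one of the factors.
Lemma~\ref{lem:ex} applies with $\sN=\sO_Y$. The quotient $X$ is a normal
projective threefold that is smooth outside a curve.
\end{example}

\begin{example}[Non-Kähler manifolds]
Let $Q\to Y$ be the principal $\mathrm{PGL}_2(\bC)$-bundle of
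$\bP(\sO_Y\oplus\sO_Y(y))$, and let $\Gamma\subset\mathrm{PGL}_2(\bC)$ be a
cocompact lattice. Set $S:=Q/\Gamma$ and $X':=S\times_Y\tau^*S$, and let $\iota$
exchange the factors.

The tangent bundle of $X'$ is the pull-back of the Atiyah bundle of
$Q\times_Y\tau^*Q$. The structure group reduces to a maximal torus. By weight
decomposition, the Atiyah bundle is the direct sum of $\sO_Y(\pm y)$,
$\sO_Y(\pm\tau y)$ and an iterated extension of trivial line bundles. So
Lemma~\ref{lem:ex} applies. The quotient $X$ is a compact complex manifold of
dimension seven.
\end{example}

\subsection{Pairs of maximal irregularity}

\begin{example}[Theorem~\ref{thm:equal} fails for pairs]\label{ex:pair}
Let $E$ and $Y$ be elliptic curves, with flat coordinates $z$ and $t$. Let
$C\to Y$ be a ramified double cover. Divide $E\times C$ by the involution that
acts by $-1$ on $E$ and by the covering involution on $C$, and resolve the nodes.
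Each singular fibre over $Y$ contains four exceptional curves. Along each of them
there are coordinates $(t,u)$, with $t$ centred at the branch point, such that
$z=z_0+u\cdot t^{1/2}$ for a $2$-torsion point $z_0$.

In every singular fibre, blow up the point $t=u=0$ on the curve with $z_0=0$. Call
the resulting surface $X$, and let $D$ be one half of the strict transform of all
exceptional curves over the nodes. Then $(X,D)$ is a projective snc $\cC$-pair,
and $\kappa(X)=\kappa(E\times C)=1$.

Along the new curves, we have coordinates $(t,v)$ with $z=v\cdot t^{3/2}$. The two
formulas for $z$ show that $dz$ is adapted. So is $dt$, and hence
$q^+(X,D)\ge2$.

The pair is special. As in Lemma~\ref{lem:ex}, a Bogomolov sheaf $\sL$ would be
trivial on the general fibre over $Y$, and would lie in $\Omega^1_X$. The function
$h_1$ of the associated system is then constant on fibres. Since
$dh_1\wedge\sigma=0$, the sheaf $\sL$ is spanned by $dt$. But every fibre of
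$X\to Y$ has a component of multiplicity one outside $\supp D$. By
Lemma~\ref{lem:pull}, the only adapted tensors of the form $\phi\cdot dt^N$ have
constant $\phi$, a contradiction.

Thus $q^+(X,D)=2$ by Theorem~\ref{thm:main}, although no cover of $X$ is
bimeromorphic to a torus or to a compactified semitorus.
\end{example}

\end{document}
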